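\documentclass[11pt, letterpaper]{amsart}
\usepackage{fullpage,amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\SCh}{SCh}

\begin{document}
\title{Little group supercharacter theories as algebras of invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Andrews builds a \emph{supercharacter theory} of a semidirect product $N\rtimes H$, with $N$ abelian, out of compatible supercharacter theories of subgroups of $H$. We give a short proof of this theorem by identifying the superclass functions with the $H$-invariants of an algebra of product functions on $N\times H$. The proof needs no Clifford theory, no Mackey formula, and no description of the irreducible characters of the semidirect product. It also yields an explicit description of the superclasses.
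\end{abstract}
\maketitle

\section{Introduction}

A \emph{supercharacter theory} of a finite group is a coarsening of its character theory, in which conjugacy classes are merged into superclasses and irreducible characters are merged into equally many supercharacters. Diaconis--Isaacs formulate the notion in \cite{DI}, following work of Andr\'e (\cite{Andre}) and Yan (\cite{Yan}) on the unipotent upper-triangular matrices.

\bigbreak

Several constructions assemble a supercharacter theory from those of smaller groups. In \cite{Hendrickson}, Hendrickson combines theories of a normal subgroup and its quotient into their $*$\emph{-product}. For a group $G=N\rtimes H$ with $N$ abelian, a finer model is the \emph{method of little groups} (see \cite[Section~8.2]{Serre}), which obtains $\Irr(G)$ from the stabilizers in $H$ of the characters of $N$. Marberg gives a supercharacter version of this method for certain algebra groups in \cite{Marberg}, and Lang studies semidirect products of two abelian groups in \cite{Lang}. In \cite{Andrews}, Andrews treats an arbitrary $H$. He attaches to each $\psi\in\Irr(N)$ a subgroup $H_\psi$ of its stabilizer, together with a supercharacter theory of $H_\psi$. His main result, \cite[Theorem~4.2]{Andrews}, says that compatible choices induce a supercharacter theory of $G$.

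\bigbreak

Andrews's proof, which is the only one we know of in this generality, rests on three results. The classification of $\Irr(G)$ by little groups, together with Clifford's theorem for $H_\psi$ inside the stabilizer of $\psi$, shows that each irreducible character occurs in exactly one supercharacter. Mackey's double coset formula for a product of induced characters, worked out for semidirect products, shows that the supercharacters span an algebra.

\bigbreak

We prove the full theorem without any of the three. The point is to leave the space of class functions and to multiply before inducing. The functions $nh\mapsto\psi(n)\alpha(h)$ multiply one factor at a time, so a suitable family of them visibly spans an algebra $B$. The $H$-invariant elements of $B$ then form an algebra automatically, and since induction amounts to averaging over $H$, this algebra is the span of the supercharacters. Inner products can be taken one factor at a time as well, which settles the claim about constituents. The superclasses, which \cite{Andrews} does not describe in general, can be read off from $B$, and the classical method of little groups becomes a consequence of the argument.

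\bigbreak

We keep from \cite{Andrews} the strategy of producing the superclasses from closure under the pointwise product, as well as two elementary induction identities, which we reprove. The factor-by-factor orthogonality argument is used by Panov in \cite[Section~4.1]{Panov} for extensions of algebra groups; he completes his proof by counting orbits, and his superclasses have the same shape as ours. Averaging is of course the standard way to find the invariants of a finite group. What we add is the algebra $B$, and with it the short proof and the general formula for the superclasses.

\bigbreak

Section~\ref{sct} recalls the definition of a supercharacter theory, and Section~\ref{mlg} writes the little group characters as sums over $H$. Section~\ref{sdp} contains the proof of the theorem, followed by the description of the superclasses. We close with a comment on nonsplit extensions in Section~\ref{further}.

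\section{Supercharacter theories}\label{sct}

All groups are finite, all functions are complex valued, and characters are nonzero. An \emph{algebra of functions} is a vector space of functions that contains the constants and is closed under the pointwise product. We use the definition of Diaconis--Isaacs in the form adopted in \cite{Andrews}.

\begin{definition}
A \emph{supercharacter theory} of a group $G$ consists of a set $\mathcal{X}$ of characters (the \emph{supercharacters}) and a partition $\mathcal{K}$ of $G$ into unions of conjugacy classes (the \emph{superclasses}) such that
\begin{enumerate}
\item[(SCT1)] $|\mathcal{X}|=|\mathcal{K}|$,
\item[(SCT2)] every supercharacter is constant on every superclass, and
\item[(SCT3)] every member of $\Irr(G)$ occurs in exactly one supercharacter.
\end{enumerate}
\end{definition}

A \emph{superclass function} is a function that is constant on each superclass. The supercharacters are pairwise orthogonal by (SCT3), so by (SCT1) and (SCT2) they form a basis of the superclass functions.

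\bigbreak

Our partitions will come from the following standard fact, the finite case of the Stone--Weierstrass theorem.

\begin{lem}\label{blocks}
Let $A$ be an algebra of functions on a finite set. Partition the set into blocks by putting $u$ and $v$ together when $f(u)=f(v)$ for all $f\in A$. Then $A$ consists of all functions that are constant on the blocks. In particular, there are $\dim A$ blocks.
\end{lem}

\begin{proof}
Fix a point $u$. For each $v$ outside the block of $u$, choose $f_v\in A$ with $f_v(u)\neq f_v(v)$. The indicator function of the block of $u$ is then
\[
        \prod_v \frac{f_v-f_v(v)}{f_v(u)-f_v(v)}\in A. \qedhere
\]
\end{proof}

\section{The method of little groups}\label{mlg}

From now on, $G=N\rtimes H$ with $N$ abelian. All that we need from the method of little groups is the definition of its characters.

\bigbreak

A function on a subgroup is always extended by zero. We write $K^x=x^{-1}Kx$ and $f^x(g)=f(xgx^{-1})$, so that $(f^x)^y=f^{xy}$. For subgroups $K\subseteq L$ and a class function $\alpha$ of $K$, the definition of induction reads
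\[
        \Ind_K^L(\alpha)=\frac{1}{|K|}\sum_{y\in L}\alpha^y.
\]
Given $\psi\in\Irr(N)$ and a function $\alpha$ on a subgroup of $H$, define a function $\psi\otimes\alpha$ on $G$ by
\[
        (\psi\otimes\alpha)(nh)=\psi(n)\alpha(h)\qquad(n\in N,\ h\in H).
\]
It need not be a class function. For $x\in H$ we have $(\psi\otimes\alpha)^x=\psi^x\otimes\alpha^x$.

\bigbreak

Let $I_H(\psi)=\{x\in H\mid \psi^x=\psi\}$, and let $K$ be a subgroup of $I_H(\psi)$. Since $(nh)(n'h')=n(hn'h^{-1})\cdot hh'$, the rule $\widetilde\psi(nh)=\psi(n)$ defines a linear character of $NK$. For a class function $\alpha$ of $K$, set
\[
        \psi\rtimes\alpha=\Ind_{NK}^G\big(\widetilde\psi\cdot\Inf_K^{NK}(\alpha)\big).
\]
This is linear in $\alpha$, and it is a character of $G$ when $\alpha$ is a character of $K$. The next two identities correspond to \cite[Lemmas~3.6 and~3.7]{Andrews}.

\begin{lem}\label{average}
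If $K\subseteq L\subseteq I_H(\psi)$ are subgroups and $\alpha$ is a class function of $K$, then
\[
        \psi\rtimes\alpha=\frac{1}{|K|}\sum_{x\in H}(\psi\otimes\alpha)^x
        \qquad\text{and}\qquad
        \psi\rtimes\Ind_K^L(\alpha)=\psi\rtimes\alpha.
\]
\end{lem}

\begin{proof}
The function $f=\psi\otimes\alpha$ is the class function $\widetilde\psi\cdot\Inf_K^{NK}(\alpha)$ of $NK$, extended by zero. Hence $f^{nx}=f^x$ for $n\in N$ and $x\in H$, and the first identity follows from the definition of induction. Since $L$ fixes $\psi$, we have $\psi\otimes\Ind_K^L(\alpha)=\frac{1}{|K|}\sum_{y\in L}f^y$. The first identity now gives
\[
        \psi\rtimes\Ind_K^L(\alpha)=\frac{1}{|L||K|}\sum_{y\in L}\sum_{x\in H}f^{yx}=\psi\rtimes\alpha. \qedhere
\]
\end{proof}

\section{Supercharacter theories of semidirect products}\label{sdp}

We now state and prove Andrews's theorem, and afterwards draw some consequences from the proof.

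\subsection{The superclass functions as an algebra of invariants}

The hypotheses, with their labels, are those of \cite{Andrews}. Fix a sublattice $\mathcal{L}$ of the subgroup lattice of $H$, and assume that
\begin{enumerate}
\item[(L1)] $\mathcal{L}$ contains $\{1\}$ and $H$;
\item[(L2)] $\mathcal{L}$ is closed under conjugation by $H$;
\item[(L3)] a supercharacter theory is given for every member of $\mathcal{L}$; and
\item[(L4)] superclass functions are preserved by restriction and induction between members of $\mathcal{L}$, and conjugation by $x\in H$ carries the supercharacters of $K\in\mathcal{L}$ to those of $K^x$.
\end{enumerate}
Fix also subgroups $H_\psi\in\mathcal{L}$, one for each $\psi\in\Irr(N)$, such that
\begin{enumerate}
\item[(H1)] $H_\psi\trianglelefteq I_H(\psi)$;
\item[(H2)] $H_{\psi^x}=(H_\psi)^x$ for $x\in H$;
\item[(H3)] $H_{1_N}=H$, where $1_N$ is the trivial character; and
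\item[(H4)] $H_\psi\cap H_\varphi\subseteq H_{\psi\varphi}$ for $\psi,\varphi\in\Irr(N)$.
\end{enumerate}

\begin{thm}[{Andrews, \cite[Theorem~4.2]{Andrews}}]\label{main}
If $S$ contains one character from each $G$-orbit on $\Irr(N)$, then
\[
        \SCh(\mathcal{L})=\big\{\psi\rtimes\Ind_{H_\psi}^{I_H(\psi)}(\chi)\;\big|\;\psi\in S\text{ and }\chi\text{ is a supercharacter of }H_\psi\big\}
\]
is the set of supercharacters of a supercharacter theory of $G$.
\end{thm}

\begin{proof}
Let $P$ be the set of pairs $(\psi,\chi)$ with $\psi\in\Irr(N)$ and $\chi$ a supercharacter of $H_\psi$. By (H2) and (L4), $H$ acts on $P$ by conjugation. As $N$ is abelian, the orbits of $G$ and $H$ on $\Irr(N)$ agree. Lemma~\ref{average} shows that $\psi\rtimes\chi$ depends only on the orbit of $(\psi,\chi)$, and that
\[
        \SCh(\mathcal{L})=\{\psi\rtimes\chi\mid(\psi,\chi)\in P\}.
\]

\bigbreak

\emph{The span of $\SCh(\mathcal{L})$ is an algebra.} Let $B$ be the span of the functions
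\begin{equation}\label{generators}
        \psi\otimes\alpha,\quad\text{with $\psi\in\Irr(N)$ and $\alpha$ a superclass function of some $K\in\mathcal{L}$, $K\subseteq H_\psi$.}
\end{equation}
If $\psi\otimes\alpha$ and $\varphi\otimes\beta$ are two of these, with subgroups $K$ and $L$, then
\[
        (\psi\otimes\alpha)(\varphi\otimes\beta)=\psi\varphi\otimes\big(\alpha|_{K\cap L}\cdot\beta|_{K\cap L}\big)
\]
is another, by (H4) and (L4). So is the constant $1_N\otimes1_H$, by (H3). Thus $B$ is an algebra. It is stable under conjugation by $H$, by (L2), (L4) and (H2), and so its $H$-invariant elements form an algebra $A$.

Averaging over $H$ maps $B$ onto $A$. By Lemma~\ref{average}, $A$ is therefore spanned by the functions
\[
        \psi\rtimes\alpha=\psi\rtimes\Ind_K^{H_\psi}(\alpha),
\]
with $\psi$, $K$ and $\alpha$ as in \eqref{generators}. These include the members of $\SCh(\mathcal{L})$. They also lie in the span of $\SCh(\mathcal{L})$, because $\Ind_K^{H_\psi}(\alpha)$ is a linear combination of supercharacters of $H_\psi$ by (L4). Hence $\SCh(\mathcal{L})$ spans $A$.

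\bigbreak

\emph{The members of $\SCh(\mathcal{L})$ are orthogonal.} For distinct pairs $(\psi,\chi)$ and $(\varphi,\eta)$ in $P$, the usual inner products satisfy
\[
        \langle\psi\otimes\chi,\varphi\otimes\eta\rangle_G=\langle\psi,\varphi\rangle_N\,\langle\chi,\eta\rangle_H=0,
\]
since either $\psi\neq\varphi$, or $\chi$ and $\eta$ are distinct supercharacters of the same group $H_\psi$. By Lemma~\ref{average}, distinct members of $\SCh(\mathcal{L})$ are multiples of sums of these functions over disjoint orbits in $P$, so they are orthogonal.

\bigbreak

It follows that $\SCh(\mathcal{L})$ is a basis of $A$. Let $\mathcal{K}$ be the partition of $G$ that Lemma~\ref{blocks} attaches to $A$. Then (SCT1) and (SCT2) hold, and the blocks are unions of conjugacy classes because $A$ is spanned by characters. By orthogonality, an irreducible character of $G$ occurs in at most one member of $\SCh(\mathcal{L})$. It occurs in at least one, because the regular character
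\[
        |H|\sum_{\psi\in\Irr(N)}\psi\otimes1_{\{1\}}
\]
of $G$ is $H$-invariant and lies in $B$ by (L1), hence lies in $A$. This is (SCT3).
\end{proof}

\begin{remark}
Joins in $\mathcal{L}$ play no role in the proof; it is enough that $\mathcal{L}$ be closed under intersection.
\end{remark}

\subsection{The superclasses}

The proof of Theorem~\ref{main} is complete, but the algebra $B$ carries more information. For $h\in H$, let $L_h$ be the smallest member of $\mathcal{L}$ containing $h$. (For a lattice of normal subgroups, sorting elements by $L_h$ is the construction of Aliniaeifard in \cite{Aliniaeifard}.) Let $C_h$ be the superclass of $h$ in $L_h$, and let
\[
        N_h=\bigcap_{\substack{\psi\in\Irr(N)\\ h\in H_\psi}}\ker\psi.
\]

\begin{cor}\label{superclasses}
For $n\in N$ and $h\in H$, the superclass of $G$ containing $nh$ is
\[
        \bigcup_{x\in H}(nN_hC_h)^x.
\]
\end{cor}

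\begin{proof}
Apply Lemma~\ref{blocks} to $B$. The group $H$ permutes the resulting blocks, and $A$ consists of the $H$-invariant functions that are constant on them. Each superclass is thus the union of an $H$-orbit of blocks, and we need only show that the block of $nh$ is $nN_hC_h$.

\bigbreak

Let $n'h'$ lie in this block, with $n'\in N$ and $h'\in H$. Evaluating $1_N\otimes\alpha$, with $\alpha$ the indicator function of $C_h$ in $L_h$, gives $h'\in C_h$. Evaluating $\psi\otimes1_{H_\psi}$ gives $\psi(n')=\psi(n)$ whenever $h\in H_\psi$, so $n'\in nN_h$.

\bigbreak

Conversely, let $n'\in nN_h$ and $h'\in C_h$. Then $L_{h'}\subseteq L_h$. The superclass function $\Ind_{L_{h'}}^{L_h}(1)$ is nonzero at $h'$, hence at $h$, so some conjugate of $L_{h'}$ contains $h$. By (L2) that conjugate contains $L_h$, which forces $L_{h'}=L_h$. Now take $\psi$, $K$ and $\alpha$ as in \eqref{generators}. If $L_h\not\subseteq K$, then $\psi\otimes\alpha$ vanishes at both $nh$ and $n'h'$. If $L_h\subseteq K$, then $\alpha(h')=\alpha(h)$ by restriction to $L_h$, and $\psi(n')=\psi(n)$ because $h\in H_\psi$. So $n'h'$ lies in the block of $nh$.
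\end{proof}

\subsection{Relationship to the classical constructions}

Two extreme choices of the data give familiar results.

\begin{example}
Let $\mathcal{L}$ consist of all subgroups of $H$, each with its irreducible characters as supercharacters, and let $H_\psi=I_H(\psi)$. The stabilizer of $(\psi,\chi)\in P$ is $H_\psi$. By Lemma~\ref{average}, $\psi\rtimes\chi$ is a sum of $|H:H_\psi|$ orthogonal functions, each of squared norm $|H:H_\psi|^{-1}$, so it is irreducible. Distinct orbits in $P$ give orthogonal characters, and by (SCT3) every irreducible character arises. This is the method of little groups.
\end{example}

\begin{example}
Let $\mathcal{L}=\{\{1\},H\}$, and let $H_\psi=\{1\}$ for $\psi\neq1_N$. Then $N_1=\{1\}$, while $N_h=N$ for $h\neq1$. By Corollary~\ref{superclasses}, the superclasses are the $H$-orbits on $N$ and the sets $NC$, with $C\neq\{1\}$ a superclass of $H$. This is Hendrickson's $*$-product of the $H$-orbit theory of $N$ with the given theory of $H$.
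\end{example}

\section{Further directions}\label{further}

Andrews raises in \cite{Andrews} the problem of adapting the construction to an abelian normal subgroup that has no complement. We do not address it here. In our proof the complement supplies extensions $\widetilde\psi$ that respect both products and conjugation, and this is what makes $B$ a conjugation-stable algebra. It would be interesting to know which nonsplit extensions admit such a family of characters $\widetilde\psi$ on subgroups large enough to be useful.

\end{document}
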